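# A short construction of diamond ultrafilters on ω

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou and Wu proved in ZFC that there are ultrafilters on $\omega$ satisfying the guessing principles $\diamondsuit^-$ and $\diamondsuit^p$, and that such ultrafilters are Tukey-top. We give a short, self-contained proof of the full theorem, including the prescribed bound on the number of guesses. We list all finite families of finite sets and observe that the list already guesses every subset of a sufficiently sparse set. The same list guesses a non-meager set of reals along an ultrafilter, which was previously known only in a forcing extension.

## 1. The theorem

We identify $n$ with $\{0,\dots,n-1\}$ and sets with their characteristic functions. Intervals are intervals of integers. For $F\subseteq P(\omega)$, write
$$F{\upharpoonright}n=\{X\cap n:X\in F\}.$$

A *pseudo-tree* is a set $S\subseteq 2^{<\omega}$. We describe it by its levels $\mathcal A_n\subseteq P(n)$. Its nodes are then the pairs $(n,a)$ with $a\in\mathcal A_n$, and $(m,a')$ extends $(n,a)$ if $m\ge n$ and $a'\cap n=a$. It is *perfect* if every node has two incompatible extensions in $S$.

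Given $S$ and $\pi:\omega\to\omega$, define, for $X\subseteq\omega$ and $g:\omega\to\omega$,
$$B_X=\{n:X\cap n\in\mathcal A_n\},\qquad C_g=\{n:g(\pi(n))<n\}.$$
The set of *branches* of $S$ is $Br(S)=\{X:B_X\text{ is infinite}\}$.

Let $U$ be an ultrafilter on $\omega$.

* $\diamondsuit^-(U)$ holds if there are $S$, $\pi$ and a set $T\subseteq P(\omega)$ of size $\mathfrak c$ such that $|\mathcal A_n|\le\pi(n)$ for all $n$, $B_X\in U$ for all $X\in T$, and $C_g\in U$ for all $g$. In [BW] the last condition is written $sky([\pi]_U)<sky([id]_U)$.
* $\diamondsuit^p(U)$ holds if moreover $S$ is perfect, $T=Br(S)$, $|\mathcal A_n|=\pi(n)$ for all $n$, and $\pi$ takes every value infinitely often.
* $U$ is *Tukey-top* if there is a sequence of $\mathfrak c$ members of $U$ such that no infinite subsequence has its intersection in $U$. This is the combinatorial form of Tukey maximality [I] used in [BW].

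Benhamou and Wu also allow guessing $X\cap f(n)$ for an auxiliary function $f$. Like their construction, ours achieves $f=id$.

The following is the main theorem of [BW]: the splitting-tree theorem of the section "On the existence of $\diamondsuit^-$-ultrafilters", together with its consequences for ultrafilters. We add an explicit description of the branches.

**Theorem.** *Suppose that infinitely many values are taken infinitely often by $\pi:\omega\to\omega$, and let $b_0<b_1<\cdots$ be these values. There are a pseudo-tree $S=\langle\mathcal A_n:n<\omega\rangle$ and an infinite $D\subseteq\omega$ such that:*

**(a)** *$S$ is perfect, $|\mathcal A_n|\le\pi(n)$ for all $n$, and $Br(S)=P(D)$.*

**(b)** *For every finite $F\subseteq Br(S)$, there are infinitely many $n$ with $\mathcal A_n=F{\upharpoonright}n$ and $\pi(n)=b_{|F|}$.*

**(c)** *The sets $B_X$ for $X\in Br(S)$ and the sets $C_g$ for $g\in\omega^\omega$ together generate a proper filter. Every ultrafilter extending this filter satisfies $\diamondsuit^-$ and $\diamondsuit^p$ and is Tukey-top.*

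In the language of [BW], $S$ is a perfect-$\pi$-splitting pseudo-tree satisfying $(*)$, and the filter in (c) is excellent. If every fibre of $\pi$ is infinite, then $b_{|F|}=|F|$.

The definition of "$\pi$-splitting" in [BW] is printed with $|\mathcal A_n|=\pi(n)$. For a prescribed $\pi$ it must be read as an inequality, which is what is proved there: the hypothesis allows $\pi(0)=2$, whereas $|P(0)|=1$. For $\diamondsuit^p$, where the bound may be chosen, we verify equality.

### Previous work

Isbell [I] constructed Tukey-top ultrafilters from independent families. The only earlier proof of the theorem above that I know is that of Benhamou and Wu. It has three stages.

1. Finite pseudo-trees are built by a recursion with six invariants. Splitting stages alternate with stages that allocate levels to sets of maximal nodes.
2. Branches are tracked through the maximal nodes of these approximations. This verifies $(*)$ and yields a "good" filter.
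3. A preservation lemma is iterated transfinitely to extend the good filter to an excellent one.

Benhamou and LeClair [BL] work with the same six-condition recursion. They show that its set of branches is meager. They obtain a non-meager guessed set after adding a Cohen real, and ask whether the guessed set can be comeager.

### What is new

We fix a list of guesses first and choose the reals to be guessed afterwards. This eliminates the finite approximations, their invariants and the tracking of branches. Perfectness and the description of the branches follow from the guessing property applied to families of size two and one. A single finite intersection argument replaces stage 3.

Because the list does not depend on the reals to be guessed, it can be reused. In Section 4 it gives the non-meagerness result of [BL] in ZFC. We also answer their question there.

The idea of indexing by finite families of finite sets comes from Hausdorff's construction of an independent family [H]; see also [G]. Devoting a level to each finite family, and the counting argument for Tukey maximality, are ideas from [BW]. A listing of single reals appears in an example in [BL, §2]. The proof below uses no result from these papers.

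## 2. Proof of the theorem

**Construction.** For each $k$, there are countably many $k$-element families of finite subsets of $\omega$. List them along the infinite set $\pi^{-1}\{b_k\}$, each infinitely often. Let $E_n$ be the family listed at $n$, and let $E_n=\emptyset$ if nothing is listed there. Since $k\le b_k$, we have $|E_n|\le\pi(n)$ for all $n$.

Choose $d_0<d_1<\cdots$ growing so fast that each of the finitely many families $A\subseteq P(d_j+1)$ is listed somewhere in $(d_j,d_{j+1}]$. Put
$$D=\{d_j:j<\omega\},\qquad \mathcal A_n=E_n\cap P(D\cap n).$$
Then $|\mathcal A_n|\le\pi(n)$.

**Step 1: guessing.** Let $F\subseteq P(D)$ be finite. For each $j$, the family $F{\upharpoonright}(d_j+1)$ is listed at some $n\in(d_j,d_{j+1}]$. No member of $F$ meets the gap $(d_j,d_{j+1})$, so
$$E_n=F{\upharpoonright}(d_j+1)=F{\upharpoonright}n.$$
This family is contained in $P(D\cap n)$, and it has $|F|$ members once $j$ is large. Hence
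$$\mathcal A_n=F{\upharpoonright}n\quad\text{and}\quad\pi(n)=b_{|F|}\qquad\text{for infinitely many }n.\tag{1}$$

**Step 2: the tree.** By (1) for singletons, every subset of $D$ is a branch. Conversely, a branch $X$ satisfies $X\cap n\subseteq D$ for infinitely many $n$, so $X\subseteq D$.

Given a node $(n,a)$, choose $d\in D$ with $d\ge n$. By (1) for $F=\{a,a\cup\{d\}\}$, some level $m>d$ contains both $a$ and $a\cup\{d\}$. These are incompatible extensions of $(n,a)$. This proves (a) and (b).

**Step 3: the ultrafilter.** Given a finite $F\subseteq P(D)$ and functions $g_1,\dots,g_r$, take $n$ as in (1) and larger than every $g_i(b_{|F|})$. Then
$$n\in\bigcap_{X\in F}B_X\cap\bigcap_{i=1}^r C_{g_i}.$$
So the filter in (c) is proper. Any ultrafilter $U$ extending it satisfies $\diamondsuit^-$, with witnesses $S$, $\pi$ and $T=Br(S)$.

For $\diamondsuit^p$, replace $\pi$ by $\rho(n)=|\mathcal A_n|$. By (1), $\rho$ takes every value infinitely often. For nondecreasing $g$, the set $\{n:g(\rho(n))<n\}$ contains $C_g$ and so lies in $U$. This suffices, since every $g$ is bounded by a nondecreasing function.

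**Step 4: Tukey maximality.** Let $H\subseteq P(D)$ be infinite. For each $k$, choose $g(k)$ so that $H{\upharpoonright}g(k)$ has more than $k$ members. If $n\in C_g$, then $H{\upharpoonright}n$ has more than $\pi(n)$ members, so it is not contained in $\mathcal A_n$. Thus $\bigcap_{X\in H}B_X$ is disjoint from $C_g\in U$. The sequence $\langle B_X:X\subseteq D\rangle$ therefore witnesses that $U$ is Tukey-top. ∎

## 3. Two variations

**A closed formula.** If we may choose $\pi$, then binary notation is itself a guessing sequence. Let $e(n)$ be the set of positions of the ones in the binary expansion of $n$. Following Ackermann's coding of hereditarily finite sets, put
$$\mathcal A_n=\{e(i):i\in e(n)\},\qquad \pi(n)=|e(n)|.$$
Then $\mathcal A_n\subseteq P(n)$ and $|\mathcal A_n|=\pi(n)$. Let $d_0=0$, $d_{j+1}=2^{2^{d_j+1}}$ and $D=\{d_j:j<\omega\}$.

Let $F\subseteq P(D)$ be finite, and enlarge it so that $D\in F$. The unique $n$ with $\mathcal A_n=F{\upharpoonright}(d_j+1)$ satisfies $d_j<2^{2^{d_j}}\le n<d_{j+1}$. Hence $\mathcal A_n=F{\upharpoonright}n$, and $\pi(n)=|F|$ if $j$ is large. The finite intersection argument of Step 3 gives an ultrafilter for which this sequence witnesses $\diamondsuit^-$ with $T=P(D)$.

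**A prescribed $f$.** A remark in [BW] extends the construction to pairs $(\pi,f)$ such that $f$ is unbounded on infinitely many fibres $\pi^{-1}\{b_k\}$. Our proof covers this case too. List the $k$-element families along an infinite subset of $\pi^{-1}\{b_k\}$ on which $f$ is injective. Choose $d_{j+1}$ so that every $A\subseteq P(d_j+1)$ is listed at some $n$ with $d_j<f(n)\le d_{j+1}$. Put $\mathcal A_n=E_n\cap P(D\cap f(n))$.

Step 1 now gives $\mathcal A_n=F{\upharpoonright}f(n)$ and $\pi(n)=b_{|F|}$ with $f(n)$ arbitrarily large. Step 3 gives an ultrafilter containing $\{n:X\cap f(n)\in\mathcal A_n\}$ for every $X\subseteq D$, and $\{n:g(\pi(n))<f(n)\}$ for every $g$.

## 4. The category of the guessed set

As in [BL], we keep $f=id$ and write $G_U(S)=\{X:B_X\in U\}$. Part (i) below removes the forcing from their result, and part (ii) answers their question.

**Proposition.**

(i) *For every $\pi$ as in the theorem, there are $U$ and $S$ such that $S,\pi$ witness $\diamondsuit^-(U)$ and $G_U(S)$ is non-meager.*

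(ii) *If $S,\pi$ witness $\diamondsuit^-(U)$, then $G_U(S)$ is not comeager.*

*Proof.* (i) Take $E_n$ and $d_j$ from Section 2, but put $\mathcal A_n=E_n\cap P(n)$. Fix a nonprincipal ultrafilter $V$ on $\omega$, and let
$$T=\bigl\{X\subseteq\omega:\{j:X\cap(d_j,d_{j+1})=\emptyset\}\in V\bigr\}.$$
Since $P(D)\subseteq T$, we have $|T|=\mathfrak c$. If $F\subseteq T$ is finite, then infinitely many gaps $(d_j,d_{j+1})$ are missed by all members of $F$. Step 1, applied to these $j$, proves (1) for $F$. Step 3 then gives an ultrafilter $U$ containing every $C_g$, with $T\subseteq G_U(S)$.

It remains to show that $T$ meets $\bigcap_iO_i$ whenever $O_0,O_1,\dots\subseteq2^\omega$ are dense and open. Start with two copies of the zero string of length $d_0$. At each stage both strings have the same length $d_j$. Extend one of them to some length $d_{j'}>d_j$ so that all its infinite extensions lie in $O_i$, and pad the other with zeros to that length. Do this for every $i$ and for each of the two strings in turn.

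The limits $X_0$ and $X_1$ lie in $\bigcap_iO_i$, and every gap is missed by at least one of them. Since $V$ is an ultrafilter, one of them belongs to $T$.

(ii) Taking $g$ constant shows that $U$ is nonprincipal. Taking $g=id$ shows that $Y=\{n:\pi(n)<n\}\in U$. For $n\in Y$, the set
$$N_n=\{Z\subseteq\omega: Z\cap n=a\mathbin\triangle a'\text{ for some }a,a'\in\mathcal A_n\}$$
has coin-tossing measure at most $n^2 2^{-n}$. By the Borel–Cantelli lemma, some $Z$ lies in only finitely many of these sets.

Suppose $G_U(S)$ is comeager. Then it meets its translate by $Z$, so $Z=X\mathbin\triangle X'$ for some $X,X'\in G_U(S)$. Thus $Z\in N_n$ for every $n\in Y\cap B_X\cap B_{X'}$. This set belongs to $U$ and is therefore infinite, a contradiction. ∎
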